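\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\JJ}{\mathfrak{J}}
\newcommand{\Jh}{\widehat{J}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\un}{\mathbf{u}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Kl}{\underline{K}}

\begin{document}

\title{Stealthy Communication over Jammed Multipath Networks:
A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
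\maketitle

\begin{abstract}
We revisit the achievability theorems of Song, Zhang, Kadhe, Bakshi, and Jaggi
for \emph{stealthy communication} over parallel links, some of which an
adversary reads and jams. For their main result, on \emph{overwrite jamming},
we replace the concentration analysis by a single count of disjoint pairs of
words. That result is false as stated: for certain degenerate innocent
distributions, the adversary can forge a message while the transmitter is idle,
whatever the code. We prove stealth and reliable decoding of transmitted
messages at the claimed rate for every innocent distribution, and the entire
claim for every non-degenerate one. This includes all cases in which the
original scheme works. When one link is jammed, we determine exactly when the
claim is true. A short proof of their \emph{erasure jamming} theorem, which
needs no correction, is included.
\end{abstract}

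\begin{IEEEkeywords}
Stealthy communication, Adversarial jamming, Myopic adversaries, Random coding.
\end{IEEEkeywords}

\section{Introduction}

Suppose Alice is joined to Bob by $C$ links that ordinarily carry innocent
traffic, and that now and then she has a message for him. An adversary, James,
reads and jams up to $Z$ of the links, and only he knows which ones. Alice and
Bob share no key. They want (i) James to be unable to tell a message from
innocent traffic, and (ii) Bob to learn whether there is a message and, if so,
what it is.

Song, Zhang, Kadhe, Bakshi, and Jaggi~\cite{song} posed this problem and gave
achievable rates against an adversary who erases his links and against one who
overwrites them. The overwrite theorem~\cite[Theorem~2]{song} is the difficult
one. This paper gives a much shorter analysis, and shows that the theorem needs
a mild hypothesis on the innocent traffic. Because the statement without any
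hypothesis is false (Example~\ref{ex}), what we prove is a corrected statement
with the same rate, adversary, and error criterion.

\subsection{Comparison with Related Work}

Stealth was studied by Hou and Kramer~\cite{hou} for memoryless channels, and
by Kadhe \emph{et al.}~\cite{kadhe} for multipath networks with a passive
eavesdropper. Our model and codebooks are those of~\cite{song}, and so is our
overwrite decoder, apart from a typicality check.

The proof in~\cite{song} fixes what James sees and what he writes, and bounds
the fraction of consistent messages that this choice corrupts. It uses Chernoff
bounds on the numbers of relevant codewords, conditioning on their indices, a
correlation estimate, and McDiarmid's inequality. It is written out for
decoding sets that contain all of James' links, and the case of an innocent
Alice is asserted by analogy. We know of no later simplification or correction.
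The neighbouring results on \emph{myopic}
adversaries~\cite{dey,li,auth} rely on an oracle that gives James side
information, followed by list-decoding or type-counting estimates.

Our ingredients are classical. The count of disjoint pairs is the calculation
behind the disjointness lemma of Erd\H{o}s and Tetali~\cite{erdos}, and
bounding an expected maximum through exponential moments is
standard~\cite[Sec.~2.5]{blm}. The auxiliary sample that we use for an innocent
Alice is akin to the oracle-given set of~\cite{dey}. The counterexample is a
symmetrization attack, of the kind familiar from arbitrarily varying
channels~\cite{cn}. Section~\ref{sec:erasure} consists of the usual proofs of
channel resolvability~\cite{han,cuff} and threshold decoding~\cite{shannon},
and we claim no novelty for it. None of these results is used as a black box.

\subsection{Our Contributions and High-level Intuition}

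A forgery involves a pair of words: the one that Alice sent, and the codeword
that James makes it resemble. Different pairs may share a word, and the
resulting dependence is the obstacle in~\cite{song}. Our observation is that,
once a vanishing fraction of Alice's words is set aside, \emph{pairs that arise
from one observation and one jamming vector, and from different words of Alice,
are disjoint}. The reason is that the two words of a pair agree on certain
links that James does not touch, while Alice's words differ from one another on
those links. Disjoint pairs are independent, so a union bound does the rest.

The argument (Lemma~\ref{lem:main}) does not depend on how James' links meet
the decoding set. It also does not require Alice's words to be codewords, so
the same lemma handles an innocent Alice.

\section{Model}

We use the model of~\cite{song}. Link $j\in\{1,\ldots,C\}$ has a finite
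alphabet $\cX_j$, and $\cX\triangleq\prod_j\cX_j$. Boldface letters denote
words of length $n$. For a set $S$ of links, a subscript $S$ denotes the
restriction of an alphabet or word, or the marginal of a distribution. We write
$\mu^n$ for a product distribution, $\V$ for variational distance, and
$[N]\triangleq\{1,\ldots,N\}$. Logarithms are binary, and limits are taken as
$n\to\infty$. The typical set $\A(\mu)$ is recalled in Appendix~\ref{app:pre}.

\subsubsection{Encoder}
If Alice is innocent ($T=0$), then $M=0$ and she sends $\X\sim Q^n$, where $Q$
is the \emph{innocent distribution} on $\cX$. If she is active ($T=1$), then
$M$ is uniform on $[N]$ and she sends a possibly randomized encoding $\X$ of
$M$. In that case the law of $\X$ on $\cX^n$ is denoted by $\widehat P$. The
rate is $(\log N)/n$.

\subsubsection{James' estimation and jamming}
Fix an integer $0\le Z<C/2$, and let $\JJ$ be the family of sets of at most $Z$
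links. James knows the code, chooses $J\in\JJ$, and sees all of $\X_J$. A
sequence of codes is \emph{stealthy} if $\V(\widehat P_J,Q_J^n)\to0$ for all
$J\in\JJ$. Under \emph{erasure jamming}, $\X_J$ is replaced by erasure symbols.
Under \emph{overwrite jamming}, it is replaced by the output of a channel $W$
from $\cX_J^n$ to $\cX_J^n$, which James may choose with knowledge of the code.

\subsubsection{Decoder}
From the received word $\y$, Bob computes $\Mh\in\{0\}\cup[N]$. The probability
of error is
\[
P_{\mathrm{err}}\triangleq\max_{J,W}
\big[\PP(\Mh\ne M\mid T=0)+\PP(\Mh\ne M\mid T=1)\big],
\]
where $W$ is absent under erasure jamming.

\subsubsection{Achievable rate}
A rate is \emph{achievable} if some stealthy sequence of codes of at least that
rate has $P_{\mathrm{err}}\to0$.

\section{Main Results}

Call a distribution $P$ on $\cX$ \emph{admissible} if $P_J=Q_J$ for all
$J\in\JJ$. The rates in~\cite{song} are the values of two optimization
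problems:
\begin{align*}
\text{(A)}\quad \bar K&\triangleq\sup_{P_{UX}}\ \min_{J\in\JJ}I(U;X_{J^c})
&&\text{subject to}\quad
\max_{J\in\JJ}I(U;X_J)<\min_{J\in\JJ}I(U;X_{J^c}),\\
\text{(B)}\quad \Kl&\triangleq\sup_{P}\ \min_{J\in\JJ}H(P_{J^c})
&&\text{subject to}\quad
\max_{J\in\JJ}H(P_J)<\min_{J\in\JJ}H(P_{J^c}).
\end{align*}
In both, the law $P$ of $X$ must be admissible. Taking $U=X$ shows that
$\Kl\le\bar K$. An infeasible problem promises no positive rate, so each result
below assumes that the problem it refers to is feasible.

\begin{theorem}[Erasure jamming {\cite[Theorem~1]{song}}]\label{thm:erasure}
For every $Q$ and $\epsilon>0$, the rate $\bar K-\epsilon$ is achievable under
erasure jamming.
\end{theorem}

Theorem~2 of~\cite{song} asserts that $\Kl-\epsilon$ is achievable under
overwrite jamming for every $Q$, and Conjecture~1 there asserts the same of
$\bar K-\epsilon$. The following example refutes both.

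\begin{example}\label{ex}
Take three binary links and $Z=1$. Under $Q$, let $X_1$ and $X_2$ be
independent fair bits, and let $X_3=X_2$. The uniform distribution on
$\{0,1\}^3$ is feasible for (B), so $\Kl=2$. Given any code, put
$\delta\triangleq\V(\widehat P_2,Q_2^n)$, and let $\widehat P_{3|2}$ be the
conditional law of $\X_3$ given $\X_2$ under $\widehat P$ (chosen arbitrarily
where it is undefined). Compare two situations.
\begin{itemize}
\item Alice is innocent and James holds link $3$. He learns $\X_2=\X_3$ and
writes a sample from $\widehat P_{3|2}(\cdot|\X_2)$. Bob's word has law
$Q_1^n(\y_1)\,Q_2^n(\y_2)\,\widehat P_{3|2}(\y_3|\y_2)$.
\item Alice is active and James holds link $1$. He writes a fresh sample from
$Q_1^n$. Bob's word has law
$Q_1^n(\y_1)\,\widehat P_2(\y_2)\,\widehat P_{3|2}(\y_3|\y_2)$.
\end{itemize}
The two laws are at distance $\delta$. Bob must output $0$ in the first
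situation and must not in the second, so his two error probabilities sum to at
least $1-\delta$. Hence $P_{\mathrm{err}}\ge(1-\delta)/2$. Since stealth forces
$\delta\to0$, no rate is achievable.
\end{example}

The attack works because James can compute the innocent traffic on a link that
he does not hold. For $J,\Jh\in\JJ$ we write throughout
\[
G\triangleq(J\cup\Jh)^c .
\]
These are the links that James does not hold and that Bob relies on when he
suspects $\Jh$.

\begin{definition}
A pair $(J,\Jh)$ is \emph{exposed} if $X_G$ is a function of $X_J$ under $Q$,
that is, if $H(Q_{J\cup G})=H(Q_J)$. The distribution $Q$ is \emph{degenerate}
if there is an exposed pair for which every admissible $P$ has $P_G=Q_G$.
\end{definition}

\begin{theorem}[Overwrite jamming]\label{thm:main}
Let $\epsilon>0$.
\begin{enumerate}
\item[(a)] For every $Q$, there is a stealthy sequence of codes of rate at
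least $\Kl-\epsilon$ with $\max_{J,W}\PP(\Mh\ne M\mid T=1)\to0$.
\item[(b)] If $Q$ is not degenerate, then the rate $\Kl-\epsilon$ is achievable
under overwrite jamming.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) applies whenever the support of $Q$ is a product set, and in
particular when $Q$ has full support or independent links. Indeed, an exposed
pair then makes $Q_G$ a point mass, and $P_G=Q_G$ would give
$H(P_{\Jh^c})\le H(P_{J\cup G})=H(P_J)$, which no feasible $P$ satisfies.
Part (b) also applies if $Q$ itself is feasible for (B), since then
$H(Q_{J\cup G})\ge H(Q_{\Jh^c})>H(Q_J)$.
\end{remark}

For $Z=1$, the attack of Example~\ref{ex} is the only obstruction. The next
result is proved in Appendix~\ref{app:one} and is not needed for
Theorem~\ref{thm:main}.

\begin{theorem}[One overwritten link]\label{thm:one}
Let $Z=1$. Suppose that under $Q$ exactly three links are non-constant, and
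that they can be labelled so that $X_2$ is a function of $X_3$ and is
independent of $X_1$. Then no rate is achievable under overwrite jamming. For
every other $Q$, the rate $\Kl-\epsilon$ is achievable for all $\epsilon>0$.
\end{theorem}

\section{Erasure Jamming}\label{sec:erasure}

Here and in Section~\ref{sec:overwrite} the codebook is random. It suffices to
show that $P_{\mathrm{err}}$ and each $\V(\widehat P_J,Q_J^n)$ tend to zero in
expectation, because some codebook makes their sum no larger than its mean.

\subsection{Achievability Scheme}

Choose a feasible $P_{UX}$, a number $R>\bar K-\epsilon$, and $\delta>0$ such
that
\[
\max_{J\in\JJ} I(U;X_J)<R-\delta,\qquad R+\delta<\min_{J\in\JJ} I(U;X_{J^c}).
\]
For a set $S$ of links, let
$\ell_S(\un,\z)\triangleq P^n_{X_S|U}(\z|\un)/P_S^n(\z)$, with value $0$ if
$P^n_S(\z)=0$. For $(\U,\X)\sim P_{UX}^n$, the law of large numbers gives
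\begin{equation}\label{eq:lln}
\tfrac1n\log\ell_S(\U,\X_S)\to I(U;X_S)\quad\text{in probability.}
\end{equation}
Also, $\E\,\ell_S(\U,\z)=1$ for each $\z$ with $P^n_S(\z)>0$.

\noindent\underline{\emph{Encoder:}} Draw $N\triangleq\lceil2^{nR}\rceil$
independent words $\U(m)\sim P_U^n$. To send $m$, Alice passes $\U(m)$ through
$P^n_{X|U}$.

\noindent\underline{\emph{Decoder:}} The erasures reveal $J$. Bob outputs the
least $m$ that passes the test $\ell_{J^c}(\U(m),\y_{J^c})>2^{n(R+\delta)}$, or
$0$ if none does.

\subsection{Proof of Stealth}\label{sec:stealth}

Since $P_J=Q_J$, we have
$\widehat P_J(\z)=Q_J^n(\z)\cdot\frac1N\sum_m\ell_J(\U(m),\z)$ almost surely.
Write $\ell_J=\ell'+\ell''$, where $\ell'$ equals $\ell_J$ if
$\ell_J\le2^{n(R-\delta)}$ and is zero otherwise. The average of the
independent variables $\ell'(\U(m),\z)$ has variance at most
$2^{n(R-\delta)}/N\le2^{-n\delta}$. Therefore, if $Q^n_J(\z)>0$,
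\[
\E\Big|\frac1N\sum_m\ell_J(\U(m),\z)-1\Big|
\le2^{-n\delta/2}+2\,\E\,\ell''(\U,\z).
\]
Averaging over $\z\sim Q_J^n$ and using~\eqref{eq:lln}, we get
\[
\E\,\V(\widehat P_J,Q_J^n)\le2^{-n\delta/2}
+\PP\big(\ell_J(\U,\X_J)>2^{n(R-\delta)}\big)\to0 .
\]

\subsection{Proof of Reliability}

By~\eqref{eq:lln}, a transmitted message passes the test with probability
tending to one. Whether or not Alice is active, each $\U(m)$ with $m\ne M$ is
independent of Bob's word. By Markov's inequality, the probability that some
such $m$ passes is at most $N2^{-n(R+\delta)}\to0$. This proves
Theorem~\ref{thm:erasure}. \qed

\section{Overwrite Jamming}\label{sec:overwrite}

\subsection{Achievability Scheme}

Choose a feasible $P$ and a number $R>\Kl-\epsilon$ such that
\begin{equation}\label{eq:R}
\max_{J\in\JJ}H(P_J)<R<\min_{J\in\JJ}H(P_{J^c}).
\end{equation}
For part (b) we also arrange that
\begin{equation}\label{eq:star}
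P_G\ne Q_G\quad\text{for every exposed pair }(J,\Jh).
\end{equation}
This is possible when $Q$ is not degenerate. Each of the finitely many
equations $P_G=Q_G$ then defines an affine subspace that does not contain the
convex set of admissible distributions. So an arbitrarily small change of $P$
within that set gives~\eqref{eq:star}, and it preserves~\eqref{eq:R}.

\noindent\underline{\emph{Encoder:}} Draw $N\triangleq\lceil2^{nR}\rceil$
independent codewords $\X(m)\sim P^n$. To send $m$, Alice transmits $\X(m)$.

\noindent\underline{\emph{Decoder:}} A \emph{decoding set} is a set $S=\Jh^c$
with $\Jh\in\JJ$. Say that a word $\y$ \emph{matches $m$ on $S$} if
$\y_S=\X_S(m)$ and $\y_S\in\A(P_S)$. Bob lists the messages that $\y$ matches
on at least one decoding set. He outputs the least of them, or $0$ if the list
is empty.

Let $p$ be the maximum of $P_S^n(\z)$ over decoding sets $S$ and
$\z\in\A(P_S)$. Any fixed word matches a given message on a given decoding set
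with probability at most $p$. By~\eqref{eq:R},
\begin{equation}\label{eq:Np}
Np\to0 .
\end{equation}

\subsection{Proof of Stealth}

Apply Section~\ref{sec:stealth} with $U=X$, for which $I(U;X_J)=H(P_J)<R$.

\subsection{Proof of Reliability}\label{sec:rel}

The number of pairs $(J,\Jh)$ does not depend on $n$, so we may fix James' set
$J$ and a decoding set $S=\Jh^c$. Note that $G=S\setminus J$, and that $\Jh=J$
is allowed. For a fixed codebook, the probability of any error event is linear
in $W$. It is therefore enough to consider deterministic strategies
$f:\cX_J^n\to\cX_J^n$, which may depend on the codebook. Write $\x[\bb]$ for
the word $\x$ with $\x_J$ replaced by $\bb$, and put
$\x^f\triangleq\x[f(\x_J)]$.

\begin{lemma}\label{lem:main}
Let $\mu$ be a distribution on $\cX$, and let $H(\mu_J)<r<H(\mu_{J\cup G})$.
Let $\I$ be a set of $L\triangleq\lceil2^{nr}\rceil$ indices, which may
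overlap $[N]$. Suppose that $\X(i)\sim\mu^n$ for $i\in\I$, and that the words
indexed by $\I\cup[N]$ are independent. Then
\[
\E\max_f\frac1L\Big|\big\{i\in\I:\ \X(i)^f\text{ matches some }
m\in[N]\setminus\{i\}\text{ on }S\big\}\Big|\to0 .
\]
\end{lemma}

The proof is the counting argument described in the introduction, and is given
in Appendix~\ref{app:main}. We apply the lemma once for each value of $T$.

\textbf{Case 1: Alice is active.} The transmitted message is on Bob's list
whenever $\X_{J^c}(M)\in\A(P_{J^c})$. This event does not depend on $f$, and
its probability tends to one. To exclude the other messages, apply
Lemma~\ref{lem:main} with $\I=[N]$, $\mu=P$, and $r=R$. Its hypothesis holds
because
\[
H(P_J)<R<H(P_S)\le H(P_{J\cup G}).
\]
This proves Theorem~\ref{thm:main}(a).

\textbf{Case 2: Alice is innocent.} For a given codebook, let $e(f)$ be the
probability that $\X^f$ matches some message on $S$, where $\X\sim Q^n$. We
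must show that $\E\max_f e(f)\to0$.

If $(J,\Jh)$ is exposed, then $P_G\ne Q_G$ by~\eqref{eq:star}. A match requires
$\X_G\in\A(P_G)$, so $\max_f e(f)\le Q_G^n(\A(P_G))\to0$.

Otherwise, choose $r$ with $H(Q_J)<r<H(Q_{J\cup G})$. For the analysis only,
draw $\lceil2^{nr}\rceil$ further independent words from $Q^n$, indexed by a
set $\I$ disjoint from $[N]$. Let $\hat e(f)$ be the fraction of them that
match some message on $S$ after jamming by $f$. Given the codebook, $\hat e(f)$
has mean $e(f)$ for each $f$. Hence
\[
\E\max_f e(f)\le\E\max_f\hat e(f)\to0,
\]
by Lemma~\ref{lem:main} with $\mu=Q$. This proves Theorem~\ref{thm:main}(b).
\qed

\subsection{Discussion}

Condition~\eqref{eq:star} excludes no case in which the random code
of~\cite{song} works. Suppose that $P_G=Q_G$ for an exposed pair. Then
$H(P_G)\le H(Q_J)=H(P_J)<R$. An innocent $\X_G$ lies in $\A(P_G)$ with
probability tending to one. Any given word of $\A(P_G)$ is absent from
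$\X_G(1),\ldots,\X_G(N)$ with probability at most
$\exp(-N2^{-nH(P_G)-o(n)})\to0$. So James can compute $\X_G$ from $\X_J$,
almost always find an $m$ with $\X_G(m)=\X_G$, and write $\X_J(m)$. Bob's word
then agrees with $\X(m)$ on $\Jh^c$, and the decoder of~\cite{song} fails to
report that Alice is innocent.

\section{Conclusion and Future Directions}

Reliability under overwrite jamming follows from one count of disjoint pairs,
for an active and an innocent transmitter alike. The rate $\Kl$ of~\cite{song}
can be approached for all non-degenerate innocent distributions, but not for
all distributions. Two questions are left open.
\begin{enumerate}
\item For $Z\ge2$, which degenerate distributions still allow the rate
$\Kl-\epsilon$? Lemma~\ref{lem:skip} below gives a sufficient condition.
\item Is $\bar K-\epsilon$ achievable under overwrite jamming when $Q$ has full
support?
\end{enumerate}

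\appendices

\section{Preliminaries}\label{app:pre}

Let $\nu$ be a distribution on a finite alphabet. The \emph{typical set}
$\A(\nu)$ consists of the words that use only symbols of positive probability
and whose empirical distribution is within $\ell_1$-distance $n^{-1/3}$ of
$\nu$. Chebyshev's inequality gives $\nu^n(\A(\nu))\to1$. Directly from the
definition,
\[
\nu^n(\z)=2^{-nH(\nu)+o(n)}\ \text{ uniformly on }\A(\nu),
\qquad\text{and so}\qquad|\A(\nu)|\le2^{nH(\nu)+o(n)} .
\]
The restriction of a typical word to a set of links is typical for the
marginal. If $\nu'\ne\nu$, then $\A(\nu')$ and $\A(\nu)$ are disjoint for large
$n$, so $\nu^n(\A(\nu'))\to0$.

\section{Proof of Lemma~\ref{lem:main}}\label{app:main}

\emph{Step 1: Setting aside a few words.} Call $i\in\I$ \emph{good} if
$\X_J(i)\in\A(\mu_J)$ and no other $i'\in\I$ has
$\X_{J\cup G}(i')=\X_{J\cup G}(i)$. Both $\X_J(i)$ and $\X_{J\cup G}(i)$ are
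typical with probability $1-o(1)$. Hence $i$ fails to be good with probability
at most
\[
o(1)+L\,2^{-nH(\mu_{J\cup G})+o(n)}\to0 .
\]
Goodness does not depend on $f$, so it suffices to count good indices.

\emph{Step 2: Counting disjoint pairs.} Fix an observation $\ba\in\A(\mu_J)$
and a jamming vector $\bb\in\cX_J^n$. For $i\in\I$ and
$m\in[N]\setminus\{i\}$, define the event
\[
B_{i,m}\triangleq\big\{\X_J(i)=\ba,\text{ and }\X(i)[\bb]
\text{ matches $m$ on }S\big\}.
\]
It depends only on $\X(i)$ and $\X(m)$, and conditioning on $\X(i)$ gives
$\PP(B_{i,m})\le\mu_J^n(\ba)\,p$. Let $F_{\ba,\bb}$ be the number of good $i$
for which some $B_{i,m}$ occurs.

Suppose that $i_1,\ldots,i_k$ are distinct and good, and that
$B_{i_1,m_1},\ldots,B_{i_k,m_k}$ all occur. The words $\X(i_t)$ agree on $J$,
so by goodness their restrictions to $G$ are distinct. Moreover
$\X_G(m_t)=\X_G(i_t)$, because $G\subseteq S$ and $G$ is not overwritten. Thus
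the pairs $\{i_t,m_t\}$ are pairwise disjoint.

Consequently, $\binom{F_{\ba,\bb}}{k}$ is at most the number of ways to choose
a $k$-subset $\{i_1,\ldots,i_k\}$ of $\I$ and partners $m_1,\ldots,m_k$ so that
the pairs are disjoint and all the events $B_{i_t,m_t}$ occur. This count no
longer mentions goodness, and events on disjoint pairs are independent. Hence
\[
\E\binom{F_{\ba,\bb}}{k}\le\binom Lk N^k\big(\mu_J^n(\ba)\,p\big)^k
\le\frac{\lambda_\ba^k}{k!},
\qquad\text{where }\lambda_\ba\triangleq L\,\mu_J^n(\ba)\,Np .
\]
Summing over $k\ge0$ gives $\E\,2^{F_{\ba,\bb}}\le e^{\lambda_\ba}$.

\emph{Step 3: Letting James choose.} By Jensen's inequality,
\[
\E\max_\bb F_{\ba,\bb}\le\log\sum_\bb\E\,2^{F_{\ba,\bb}}
\le n\log|\cX|+\lambda_\ba\log e .
\]
For any $f$, the number of good indices counted in the lemma is
$\sum_\ba F_{\ba,f(\ba)}\le\sum_\ba\max_\bb F_{\ba,\bb}$. Finally,
\[
\frac1L\sum_{\ba\in\A(\mu_J)}\E\max_\bb F_{\ba,\bb}
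\le\frac{|\A(\mu_J)|\,n\log|\cX|}{L}+Np\log e\to0,
\]
by $r>H(\mu_J)$ and~\eqref{eq:Np}. \qed

\section{Proof of Theorem~\ref{thm:one}}\label{app:one}

One more test at the decoder handles some degenerate distributions, for any
$Z$. If $V$ is a channel from $\cX_{\Jh}$ to itself, let $PV$ be the law of
$X\sim P$ after $X_{\Jh}$ has been passed through $V$.

\begin{lemma}\label{lem:skip}
Let $P$ be feasible for (B). Suppose that $(PV)_{J^c}\ne Q_{J^c}$ for every
exposed pair $(J,\Jh)$ and every channel $V$ on $\cX_{\Jh}$. Then every rate
below $\min_{J\in\JJ}H(P_{J^c})$ is achievable under overwrite jamming.
\end{lemma}

\begin{proof}
Use the scheme of Section~\ref{sec:overwrite} with any $R$
satisfying~\eqref{eq:R}, but let Bob skip the decoding set $\Jh^c$ if
$\y_{J^c}\in\A(Q_{J^c})$ for some exposed pair $(J,\Jh)$. This can only shorten
his list. If Alice is innocent and James holds $J$, then with probability
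tending to one Bob skips every $\Jh^c$ with $(J,\Jh)$ exposed. Case~2 of
Section~\ref{sec:rel} handles the other decoding sets
without~\eqref{eq:star}.

It remains to show that Bob rarely skips $\Jh^c$ when Alice is active and James
holds $\Jh$. Fix an exposed pair $(J,\Jh)$, an observation
$\ba\in\A(P_{\Jh})$, and a jamming vector $\bb\in\cX^n_{\Jh}$. Let $V$ be the
empirical conditional distribution of $\bb$ given $\ba$. Conditioned on
$\X_{\Jh}(m)=\ba$, the jammed version $\y$ of $\X(m)$ has independent letters,
and the mean of its empirical distribution is within $n^{-1/3}$ of $PV$. By
compactness, $(PV)_{J^c}$ is bounded away from $Q_{J^c}$, uniformly in $V$. So
Chebyshev's inequality bounds the conditional probability of
$\y_{J^c}\in\A(Q_{J^c})$ by some $\eta_n\to0$ that does not depend on $\ba$ or
$\bb$.

The number $F_{\ba,\bb}$ of messages with $\X_{\Jh}(m)=\ba$ for which this
happens is binomial, with mean at most
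$\lambda_\ba\triangleq NP^n_{\Jh}(\ba)\eta_n$. Hence
$\E\,2^{F_{\ba,\bb}}\le e^{\lambda_\ba}$. As in Step~3 of
Appendix~\ref{app:main}, the expected worst-case probability that this pair
causes a skip is at most
$|\A(P_{\Jh})|\,n\log|\cX|/N+\eta_n\log e\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
The attack of Example~\ref{ex} uses only that $X_2$ is a function of $X_3$ and
is independent of $X_1$. Stealth forces each constant link to carry its
constant word with probability $1-o(1)$, so such links add only $o(1)$ to the
distance between the two laws. This proves the first assertion.

For the second, let $P$ be the product of the one-link marginals of $Q$. It
maximizes every $H(P_{J^c})$ among admissible distributions, so it is feasible
and optimal for (B). At least three links are non-constant, since otherwise a
link of largest entropy would violate the constraint of (B).

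If at least four links are non-constant, then every $G$ contains two of them.
Their marginals have more than one coupling, and each coupling extends to an
admissible distribution. So $Q$ is not degenerate, and Theorem~\ref{thm:main}
applies.

If exactly three links are non-constant, Alice sends constants on the others
and Bob ignores them, so we may take $C=3$. We check the hypothesis of
Lemma~\ref{lem:skip} for an exposed pair $(J,\Jh)$. Since $X_G$ is not
constant, $J$ is nonempty, say $J=\{3\}$. If $\Jh\subseteq J$, then $G=J^c$ and
$(PV)_{J^c}=P_{J^c}$. This differs from $Q_{J^c}$ because
$H(Q_{J^c})\le H(Q_J)<H(P_{J^c})$. Otherwise we may take $\Jh=\{1\}$, so that
$X_2$ is a function of $X_3$ under $Q$. By assumption, $X_1$ and $X_2$ are then
dependent under $Q$, whereas they are independent under every $PV$.
\end{proof}

\end{document}
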